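# Differentiate twice: a short proof of the universal law for rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Burris and Yeats proved that a large class of recursion equations, built from the multiset, sequence and cycle constructions, have solutions with coefficients asymptotic to $C\rho^{-n}n^{-3/2}$. We give a short, self-contained proof of their theorem, including the periodic case and the value of $C$. It uses no implicit function theorem, Weierstrass preparation, analytic continuation or local limit theorem. We differentiate the equation twice and estimate Cauchy's integral on a circle inside the disc of convergence.

## 1. Introduction

### Previous results

Pólya [13] and Otter [11] showed that the number of unlabelled rooted trees on $n$ vertices is asymptotic to $C\rho^{-n}n^{-3/2}$. Their method was developed by Bender [2], Harary, Robinson and Schwenk [8], Canfield [3], and Meir and Moon [10]. For equations $T=E(z,T)$ with nonnegative coefficients, the outcome is the *smooth implicit-function schema* [6, Theorem VII.3]; see also [4].

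Bell, Burris and Yeats [1] proved that the analytic hypotheses of this schema hold automatically for a large class of recursions, and they treated periodic solutions. Their main theorem is Theorem 1 below.

The simplest previous proof known to me combines the operator calculus of [1, §4] with the usual proof of the schema, which has four stages:

1. Pringsheim's theorem and the implicit function theorem give $E_w=1$ at the singularity.
2. Weierstrass preparation, or a local analytic inversion, gives a square-root expansion there.
3. The solution is continued analytically across the rest of its circle of convergence.
4. Darboux's method or the Flajolet–Odlyzko transfer theorem [5] gives the coefficients.

Recent work on systems [12] also proceeds through singular expansions and transfer theorems. Probabilistic proofs exist for special equations, such as $T=z\phi(T)$ (see [9]) and Pólya's equation [14]. They rest on local limit theorems and on the special form of the equation.

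### What is new

We prove the whole theorem without any of the tools in stages 1–4. Put $D=1-E_w(z,T(z))$. The chain rule shows that
$$(D^2)'\qquad\text{and}\qquad D^3T''$$
are continuous on the closed disc of convergence. The first fact gives $D\sim c\sqrt{\rho-z}$, and the second then gives $T''\sim c'(\rho-z)^{-3/2}$. Since $3/2>1$, the trivial bound on Cauchy's integral is enough to finish (§3). The operator calculus reduces to two inductions and a monotone iteration (§4).

Beyond elementary calculus, we use only Cauchy's coefficient formula, monotone and dominated convergence, and two standard facts about cycle indices recalled in §2.

The proof also gives two improvements (§5). The asymptotic step needs only finite second derivatives at the singular point, rather than analyticity. Also, the restriction that [1] places on cycle constructions can be dropped whenever their argument involves the unknown. Unlike the classical method, the proof yields only the leading term, which is all that Theorem 1 asserts.

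### Borrowed ideas

That singularities of order greater than one can be transferred from inside the disc is known [5]; we prove the case we need. Differentiating the square of a reciprocal susceptibility is a familiar device for lattice trees; compare [7]. Majorising by sequences, using a nonlinear monomial to bound $T$ and control the period, and exploiting $\rho^2<\rho$ all appear in [1], and in part go back to [13]. No result of these papers is assumed, apart from the two cycle-index facts.

## 2. The theorem

A *series* is a formal power series in $z$, or in $z$ and $w$, with nonnegative real coefficients. At nonnegative arguments it has a value in $[0,\infty]$, and evaluation commutes with sums, products and substitution. We write $\preceq$ for coefficientwise inequality.

A series $F$ *converges beyond* $(x,y)$ if $F(x+\varepsilon,y+\varepsilon)<\infty$ for some $\varepsilon>0$. In that case $F$ and all its partial derivatives are finite and continuous near $(x,y)$.

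Let $\mathcal P$ be the set of series in $z$ with no constant term, and let $\mathcal P_{\mathbb Z}$ consist of those with integer coefficients. There are two kinds of base operators.

**Elementary operators** are the maps $S\mapsto B(z,S)$, where $B$ is a nonzero series with no constant term that is

- *bounded*: it converges beyond $(0,0)$; and
- *open*: it converges beyond every $(x,y)$ with $x,y>0$ and $B(x,y)<\infty$.

In [1], boundedness means that for some $R$ we have $B(z,S)\preceq\sum_{j\ge1}R^j(z+S)^j$ for all $S$. Taking $S=z$ gives the condition above. The convention $B\ne0$ is discussed in §5.3.

**Standard operators** are the maps
$$S\mapsto\sum_{m\in M}Z\big(\Gamma_m;S(z),S(z^2),\dots,S(z^m)\big),$$
where $M$ is a nonempty set of positive integers and
$$Z(\Gamma;x_1,\dots,x_m)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\prod_k x_k^{c_k(\gamma)}.$$
Here $c_k(\gamma)$ is the number of $k$-cycles of $\gamma$, so $\sum_k kc_k(\gamma)=m$. The groups $\Gamma_m$ act on $m$ points and are all symmetric ($\mathsf{MSet}_M$), all trivial ($\mathsf{Seq}_M$), all cyclic ($\mathsf{DCycle}_M$) or all dihedral ($\mathsf{Cycle}_M$). In the last two cases, $M$ must be finite or satisfy $\sum_{m\in M}1/m=\infty$.

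We use two classical facts [13]: standard operators preserve $\mathcal P_{\mathbb Z}$, because they count orbits, and
$$1+\sum_{m\ge1}Z(\mathfrak S_m;x_1,\dots,x_m)=\exp\sum_{k\ge1}\frac{x_k}{k}.\tag{1}$$

Let $\mathcal O_E$ be the set of elementary operators, acting on $\mathcal P$. Let $\mathcal O_I$ be the set of operators on $\mathcal P_{\mathbb Z}$ generated by the standard operators and the elementary operators preserving $\mathcal P_{\mathbb Z}$, using sums, products, positive integer multiples and composition.

An expression for an operator $\Phi$, together with an input $S$, determines a *representing series* $E^{\Phi,S}(z,w)$:

- For an elementary operator it is $B$.
- For a standard operator it is obtained by replacing the first argument $S(z)$ of each cycle index by $w$.
- It respects sums, products and multiples, and $E^{\Phi\circ\Psi,S}=E^{\Phi,\Psi(S)}(z,E^{\Psi,S})$.

By construction, $\Phi(S)=E^{\Phi,S}(z,S)$. The operator is *nonlinear* if $E^{\Phi,z}$ has degree at least $2$ in $w$. It is *retro* if, for each $n$, the coefficient $[z^n]\Phi(S)$ depends only on the coefficients $s_1,\dots,s_{n-1}$ of $S$.

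For a nonzero $T=\sum t_nz^n\in\mathcal P$, put
$$d=\min\{n:t_n>0\},\qquad q=\gcd\{n-d:t_n>0\}.$$
Thus $t_n=0$ unless $n\equiv d\pmod q$.

**Theorem 1 (Bell–Burris–Yeats).** *Let $\Theta_1$ be a nonlinear retro operator in $\mathcal O_E$ (respectively $\mathcal O_I$). Let $A$ be a series in $\mathcal P$ (respectively $\mathcal P_{\mathbb Z}$) with $A(\rho_A)=\infty$, where $\rho_A\le\infty$ is its radius of convergence. Then*
$$T=A+\Theta_1(T)$$
*has a unique solution in $\mathcal P$ (respectively $\mathcal P_{\mathbb Z}$). Its radius of convergence $\rho$ and the value $\tau=T(\rho)$ are positive and finite. With $E=A+E^{\Theta_1,T}$,*
$$t_n\sim q\sqrt{\frac{\rho\,E_z(\rho,\tau)}{2\pi E_{ww}(\rho,\tau)}}\;\rho^{-n}n^{-3/2}
\qquad(n\to\infty,\ n\equiv d \bmod q),\tag{2}$$
*and $t_n=0$ for all other $n$.*

## 3. The asymptotic step

**Lemma 2.** *Let $V(u)=\sum v_ku^k$ converge for $|u|<1$. Suppose that $(1-u)^{3/2}V(u)$ is bounded in this disc and tends to $c>0$ as $u\to1$ within it. Then $v_k\sim 2c\sqrt{k/\pi}$.*

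*Proof.* By Wallis's formula,
$$\beta_k:=[u^k](1-u)^{-3/2}=(2k+1)\binom{2k}{k}4^{-k}\sim2\sqrt{k/\pi}.$$
Put $h(u)=|(1-u)^{3/2}V(u)-c|$. For $k\ge2$ and $r=1-1/k$ we have $r^{-k}\le4$ and
$$|1-re^{\mathrm i\theta}|^2=k^{-2}+4r\sin^2(\theta/2)\ge\tfrac15(k^{-2}+\theta^2)\qquad(|\theta|\le\pi).$$
Cauchy's formula on $|u|=r$, with the substitution $\theta=\xi/k$, gives
$$|v_k-c\beta_k|\le3\sqrt k\int_{-\pi k}^{\pi k}\frac{h(re^{\mathrm i\xi/k})}{(1+\xi^2)^{3/4}}\,d\xi .$$
The numerator is bounded and tends to $0$ for each fixed $\xi$. By dominated convergence, the integral tends to $0$. ∎

**Theorem 3.** *Let $T\in\mathcal P$ satisfy $T=E(z,T)$ for a series $E=\sum e_{ij}z^iw^j$. Let $\rho$ and $\tau=T(\rho)$ be positive and finite. Suppose that at $(\rho,\tau)$ the partial derivatives of $E$ of order at most two are finite, and*
$$E_w=1,\qquad E_z>0,\qquad E_{ww}>0 .$$
*Then (2) holds.*

*Proof.* Replacing $z$ by $\rho z$, we may assume $\rho=1$. Put $a=E_z(1,\tau)$ and $b=E_{ww}(1,\tau)$.

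From now on, evaluate all partial derivatives at $(z,T(z))$. Those of order at most two become series in $z$ with finite sum at $z=1$. They are therefore continuous on the closed unit disc. Put $D=1-E_w$. Then $D(1)=0$, and $\operatorname{Re}D\ge0$ on the disc because $|E_w|\le1$.

*Three identities.* Differentiating $T=E(z,T)$ once and twice gives
$$DT'=E_z,\qquad DT''=E_{zz}+2E_{zw}T'+E_{ww}(T')^2 .$$
Also $D'=-E_{zw}-E_{ww}T'$. Use the first identity to eliminate $T'$ from the other two:
$$(D^2)'=-2\,(DE_{zw}+E_zE_{ww}),\tag{3}$$
$$D^3T''=D^2E_{zz}+2DE_zE_{zw}+E_z^2E_{ww}.\tag{4}$$
Both right-hand sides are continuous on the closed disc. At $z=1$ they equal $-2ab$ and $a^2b$ respectively.

*Near $1$.* Let $z\to1$ with $|z|<1$. Integrating (3) along the segment from $z$ to $1$ gives $D^2\sim2ab(1-z)$. So the square of the ratio $D/\sqrt{2ab(1-z)}$ tends to $1$. The argument of this ratio lies in $[-3\pi/4,3\pi/4]$, because $\operatorname{Re}D\ge0$ and $\operatorname{Re}(1-z)>0$. Hence the ratio itself tends to $1$, and (4) gives
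$$T''(z)\sim\sqrt{\frac a{8b}}\;(1-z)^{-3/2}.\tag{5}$$
In particular $T$ is not a polynomial, so $q\ge1$.

*Away from $1$.* Write $E_w=\sum\lambda_nz^n$, where $\lambda_n\ge0$ and $\sum\lambda_n=1$. Suppose $|\zeta|\le1$ and $D(\zeta)=0$. Then $\sum\lambda_n(1-\operatorname{Re}\zeta^n)=0$, so $\zeta^n=1$ whenever $\lambda_n>0$.

Choose $e_{ij}>0$ with $j\ge2$, and put $\ell=i+(j-2)d$. Since $E_w\succeq e_{ij}z^iT^{j-1}$, we have $\lambda_{\ell+n}>0$ whenever $t_n>0$. For these $n$ it follows that $\zeta^{\ell+n}=\zeta^{\ell+d}=1$, and so $\zeta^{n-d}=1$. Hence $\zeta^q=1$.

Thus $D$ vanishes only at $1$ in the closed sector $|z|\le1$, $|\arg z|\le\pi/q$. By (4), $T''$ is bounded for $|z|<1$ in this sector, outside any neighbourhood of $1$.

*Coefficients.* Put $v_k=n(n-1)t_n$, where $n=d+qk$, and let $V(u)=\sum v_ku^k$. Then
$$V(z^q)=z^{2-d}T''(z).$$
Every $u$ in the unit disc is $z^q$ for some $z$ in the sector, and $V$ is bounded near $0$. So $V$ is bounded outside any neighbourhood of $1$. As $u\to1$ we have $1-z\sim(1-u)/q$. By (5), Lemma 2 applies with $c=q^{3/2}\sqrt{a/(8b)}$. Since $k\sim n/q$,
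$$n(n-1)t_n\sim2q^{3/2}\sqrt{\frac a{8b}}\sqrt{\frac n{q\pi}}=q\sqrt{\frac a{2\pi b}}\;n^{1/2}.$$
This is (2). ∎

## 4. Proof of Theorem 1

It remains to verify the hypotheses of Theorem 3. The following lemma will give both $\rho>0$ and $E_w(\rho,\tau)\ge1$.

**Lemma 4.** *Let $F(z,w)$ be a series in which the monomials $1$ and $w$ do not occur. Let $T\in\mathcal P$ satisfy $T\preceq F(z,T)$. Suppose that $F$ converges beyond $(x_0,y_0)$, where $x_0,y_0\ge0$, and that*
$$F(x_0,y_0)=y_0,\qquad F_w(x_0,y_0)<1.$$
*Then the radius of convergence of $T$ exceeds $x_0$.*

*Proof.* Take $y$ slightly above $y_0$, so that $F(x_0,y)<y$. Then take $x$ slightly above $x_0$, so that $F(x,y)\le y$.

Let $T_n$ be the truncation of $T$ at degree $n$. Since the monomial $w$ is absent, $T_{n+1}\preceq F(z,T_n)$. Starting from $T_0=0$, induction gives $T_n(x)\le y$ for all $n$. Hence $T(x)\le y$. ∎

### Step 1. The solution and its equation

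The hypothesis on $A$ says that $A(z)$ is nonzero, bounded and open. So it is an elementary operator, and $\Theta=A+\Theta_1$ is nonlinear and retro. The equation $T=\Theta(T)$ determines $t_1,t_2,\dots$ successively, which proves existence and uniqueness. Moreover, $T\succeq A\ne0$ and $T=E(z,T)$.

Composition is associative, and $(\Phi_1+\Phi_2)\circ\Psi=\Phi_1\circ\Psi+\Phi_2\circ\Psi$; the same holds for products. Multiplication by a scalar $c$ is composition with the elementary operator $cw$. These rewritings do not change the representing series.

Hence $E^{\Theta,S}$ is built from $w$ by a finite sequence of operations, the same for every $S$, of the following kinds:

- **(a)** $F_1,F_2\mapsto F_1+F_2$ or $F_1F_2$;
- **(b)** $F\mapsto B(z,F)$, with $B$ elementary;
- **(c)** $F\mapsto\sum_{m\in M}Z\big(\Gamma_m;F,f(z^2),\dots,f(z^m)\big)$, where $f(z)=F(z,S(z))$.

Every series built in this way is nonzero and has no constant term. Operation (c) occurs only in the integer case, and then $f\in\mathcal P_{\mathbb Z}$.

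### Step 2. The radius is positive

Build a series $\widehat E$ by the same sequence of operations, with (c) replaced by $F\mapsto\sum_{m\in M}F^m$. This series does not depend on $S$. Induction on the operations gives three facts.

1. *$\widehat E$ converges beyond $(0,0)$.* For series without constant term, this property survives sums, products and substitution.

2. *$\Theta(S)\preceq\widehat E(z,S)$.* In (c), integrality gives $f(z^k)\preceq f(z)^k$. So the $m$th summand, evaluated at $w=S$, is dominated by $f^m$. The other operations preserve $\preceq$.

3. *$E^{\Theta,S}$ and $\widehat E$ have the same degree in $w$ and the same terms of total degree one.* Nothing cancels, so in (a) and (b) these data are determined by the corresponding data of the inputs. In (c), the $m$th summand is a polynomial of degree $m$ in $F$ whose coefficients are series in $z$. It equals $F$ if $m=1$, and it has no terms of total degree less than $m$.

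By fact 3 with $S=z$ and $S=T$, the series $E$ has degree at least $2$ in $w$.

Fact 3 also gives $[z]\Theta(S)=\hat e_{10}+\hat e_{01}s_1$. Since $\Theta$ is retro, $\hat e_{01}=0$. So the monomial $w$ occurs in neither $\widehat E$ nor $E$.

By facts 1 and 2, Lemma 4 applies to $\widehat E$ at $(0,0)$. Thus $\rho>0$.

### Step 3. The point $(\rho,\tau)$ is finite

For $0<x<\rho$ we have $0<T'(x)<\infty$. So the identity $T'=E_z(z,T)+E_w(z,T)T'$ gives $E_w(x,T(x))\le1$. Choosing $e_{ij}>0$ with $j\ge2$, we obtain
$$e_{ij}x^iT(x)^{j-1}\le1 .$$
Hence $T$ is bounded on $(0,\rho)$. Since $T\neq0$, both $\rho$ and $\tau$ are finite. Letting $x\uparrow\rho$ gives
$$E(\rho,\tau)=\tau,\qquad E_w(\rho,\tau)\le1.\tag{6}$$
As $\rho<\infty$, $T$ is not a polynomial. In the integer case this gives $T(1)=\infty$, and therefore $\rho<1$.

### Step 4. $E$ converges beyond $p=(\rho,\tau)$

By (6), it suffices to prove the following claim.

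*If $H$ is built from $w$ by (a)–(c) with $S=T$, and $H(p)<\infty$, then $H$ converges beyond $p$.*

We use induction. The claim is clear for $H=w$.

**(a)** Both inputs are positive at $p$. If their sum or product is finite there, then each is finite there, and the induction hypothesis applies.

**(b)** If $B$ does not involve $w$, then $H=B$, which is open. Otherwise $F(p)<\infty$, so $F$ converges beyond $p$ and is continuous there. Since $B$ is open, it converges beyond $(\rho,F(p))$. Hence $H$ converges beyond $p$.

**(c)** Put $\sigma=F(p)=f(\rho)>0$. The identity permutations give
$$\sum_{m\in M}\frac{\sigma^m}{|\Gamma_m|}\le H(p)<\infty.\tag{7}$$
So $\sigma<\infty$, and $F$ converges beyond $p$. Since $\rho<1$, for small $\varepsilon>0$ the point $(x,y)=(\rho+\varepsilon,\tau+\varepsilon)$ satisfies $x^2\le\rho$ and $F(x,y)<\infty$. For $k\ge2$,
$$f(x^k)\le x^{k-2}f(x^2)\le x^{k-2}\sigma .$$
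This proves $H(x,y)<\infty$ if $M$ is finite. By (1), it also does so for $\mathsf{MSet}_M$.

In the remaining cases $\sum_{m\in M}1/|\Gamma_m|=\infty$, because $|\Gamma_m|=1$ for sequences and $|\Gamma_m|\le2m$ for cycles. So (7) forces $\sigma<1$, and we can choose $\varepsilon$ so that also $F(x,y)\le\sigma^{1/2}$.

Since $f=\sum f_nz^n$ has integer coefficients, $x^{2n}\le f(x^2)\le\sigma$ whenever $f_n\ne0$. Therefore
$$f(x^k)=\sum_nf_n\,x^{2n}(x^{2n})^{k/2-1}\le\sigma^{k/2}\qquad(k\ge2).$$
Each monomial of the $m$th cycle index is thus at most $\sigma^{m/2}$. Hence $H(x,y)\le\sum_m\sigma^{m/2}<\infty$, which proves the claim.

### Step 5. Conclusion

If $E_w(\rho,\tau)<1$, then Lemma 4 applied to $E$ at $(\rho,\tau)$ would show that the radius of $T$ exceeds $\rho$. So (6) gives $E_w(\rho,\tau)=1$.

By Step 4, all partial derivatives of $E$ are finite at $(\rho,\tau)$. We have $E_z(\rho,\tau)>0$ because $E\succeq A$, and $E_{ww}(\rho,\tau)>0$ by Step 2. Theorem 3 now gives (2). ∎

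## 5. Complements

These are not needed for the proof above.

### 5.1. Theorem 3 applies when no continuation exists

Take
$$E=A(z)+\frac{w^2}{2},\qquad A(z)=\frac72\sum_{k\ge1}8^{-k}z^{2^k}.$$
Then $A(1)=1/2$ and $A''(1)<\infty$. The solution $T=1-\sqrt{1-2A}$ satisfies the hypotheses of Theorem 3 with $\rho=\tau=1$, so (2) holds. By Hadamard's gap theorem, the unit circle is a natural boundary of $A=T-T^2/2$, and hence of $T$. Stages 2 and 3 of the classical proof are impossible here.

### 5.2. The condition on cycles can usually be dropped

*Theorem 1 remains true if the condition on $M$ is imposed only on those cycle operations (c) whose input $F$ does not involve $w$.*

The condition was used only to obtain $\sigma<1$ in Step 4. Add the hypothesis $H_w(p)<\infty$ to the claim there; it holds for $E$ by (6). By the chain rule and positivity, it passes to every input to which we applied the induction hypothesis. For a cycle operation,
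$$\infty>H_w(p)\ge\frac12F_w(p)\sum_{m\in M}\sigma^{m-1}.$$
If $F$ involves $w$ and $M$ is infinite, this forces $\sigma<1$. The rest of the proof is unchanged.

For example, the law holds for $T=z+z\,\mathsf{Cycle}_M(T)$ when $M$ is the set of positive squares.

### 5.3. The zero operator

The wording of [1] does not explicitly exclude the elementary operator $0$. In sums, in products, and as the outer operator of a composition, it can be simplified away. As an inner operator it must be excluded, since otherwise the statement is false.

To see this, let
$$C(z)=\sum_{k\ge3}2^{-k}(8z)^{2^k},\qquad B(z,w)=C(z)+\frac{zw}{1-8z}.$$
Then $B$ is bounded and open, has integer coefficients, and satisfies $B\circ0=C$. Consider the equation $T=z+C+zT^2$. Since $C(1/8)=1/4$, the induction in Lemma 4 gives $T(1/8)\le1$. Since $T\succeq C$, we get $\rho=1/8$ and $t_n\rho^n\ge1/n$ for $n=2^k$, $k\ge3$. This contradicts (2).
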